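# Short Cycle Decomposition by Sorting and Pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Sachdeva and Yu gave, for every integer $c\ge1$, a randomized algorithm that partitions all but $O(n)$ edges of a graph into cycles of length $O(\log n)^c$ in time $O(500^c\,mn^{1/(c+1)})$. We give a short, self-contained proof of a stronger statement. Our algorithm is deterministic, leaves at most $2n$ edges, and finds cycles of length $O(2^c\log n)$ in time $O(3^c\,mn^{1/(c+1)})$. It uses only graph search and sorting.

## 1. Introduction

Graphs are undirected and may have loops and parallel edges. The input graph has $n\ge2$ vertices and $m$ edges, and $\log$ means $\log_2$. An *$(\ell,L)$-decomposition* is a family of edge-disjoint cycles, each of length at most $L$, that covers all but at most $\ell$ edges.

### Previous results

Chu, Gao, Peng, Sachdeva, Sawlani and Wang [3] introduced these decompositions for graph sparsification. Their naive algorithm deletes vertices of degree at most 2, finds one cycle by breadth-first search, and repeats. It gives a $(2n,2\log n)$-decomposition in time $O(mn)$. Using expander decompositions, they also obtained an $(n^{1+o(1)},n^{o(1)})$-decomposition in time $m^{1+o(1)}$. The theorem we reprove improved on both running times.

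**Theorem (Liu, Sachdeva and Yu [4]).** *For every integer $c\ge1$, an $(O(n),O(\log n)^c)$-decomposition can be computed with high probability in time $O(500^c\,mn^{1/(c+1)})$.*

The best later results I know of are due to Parter and Yogev [7].

- By a reduction to low-congestion cycle covers, they deterministically compute an $(O(n\log n),O(\log^2 n))$-decomposition in time $m^{1+o(1)}$. In time $m^{1+\delta}$, for fixed $\delta>0$, the length improves to $O(\log n)$; see also [8].
- They give a simple deterministic algorithm with cycle length $2^{1/\varepsilon}$ and $2^{1/\varepsilon}n^{1+\varepsilon}$ leftover edges.
- By combining that algorithm with [4], they obtain $O(n)$ leftover edges and polylogarithmic length in randomized linear time on polynomially dense graphs.

The first two results leave a superlinear number of edges, and the third uses the theorem of [4].

### Results

All constants hidden in the following statements are absolute.

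**Theorem 1.** *For every integer $r\ge1$, a $(2n,\ 10\cdot2^r\log n)$-decomposition can be computed deterministically in time $O(r^2\,2^r\,m\,n^{1/r}\log n)$.*

This implies the theorem of [4] for every $c$, including values that grow with $n$.

**Corollary 2.** *For every integer $c\ge1$, a decomposition with at most $2n$ leftover edges and cycle length at most $40\cdot2^c\log n\le(80\log n)^c$ can be computed deterministically in time $O(3^c\,mn^{1/(c+1)})$.*

*Proof.* Take $r=c+2$ and put $\eta=\frac1{c+1}-\frac1{c+2}=\frac{1}{(c+1)(c+2)}$. Since $\ln n\le n^\eta/\eta$, the time in Theorem 1 is $O\big((c+2)^4\,2^c\,mn^{1/(c+1)}\big)$. Finally, $(c+2)^4\,2^c=O(3^c)$. ∎

Taking $r=\lceil\log\log n\rceil$ instead gives a $(2n,O(\log^2n))$-decomposition in time $mn^{o(1)}$. This is the first result of [7], with $2n$ in place of $O(n\log n)$.

### What is new, and what is borrowed

The main contribution is the proof. We keep the naive algorithm, but let each search run until it has seen many non-tree edges, and then extract many cycles at once. The new step is the extraction procedure of Lemma 4, a loop that sorts walks and joins neighbours in sorted order, together with its short congestion analysis. Because we apply it to one local search tree at a time, we never decompose or cover the whole graph.

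Several ideas come from earlier work.

- Stopping a search when its growth slows is classical ball growing [1].
- Parter and Yogev [6] cut a depth-first order into blocks and observed that each tree edge is relevant to at most two blocks.
- Passing from low congestion to edge-disjointness, and shrinking blocks at the price of doubling cycle lengths, are ideas of [7].
- Pairing objects to fix one digit at a time also underlies the algorithms of Blum, Kalai and Wasserman [2] and of Wagner [9].

No result from these papers is used in the proof.

## 2. The proof

We work on a word RAM, with adjacency lists that allow an edge to be deleted in constant time. Scratch arrays are allocated once and reset only where they were used. A *chord* of a tree $T$ is an edge outside $T$ with both ends in $T$.

### A shallow tree with many chords

**Lemma 3.** *Let $G$ be a nonempty loopless graph with at most $n$ vertices and minimum degree at least 3. We can find a tree $T\subseteq G$ of diameter at most $9\log n$ and a set $S$ of its chords such that $N/5\le|S|\le3N$, where $N=|V(T)|$. The time taken is $O(N)$.*

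*Proof.* Run a breadth-first search from any vertex, but look at only the first three edges in each adjacency list. Let $B_j$ be the set of vertices of depth at most $j$ in this search, so that scanning $B_j$ reveals $B_{j+1}$. Stop at the first $j$ with
$$|B_{j+1}|\le\tfrac54|B_j|,$$
and let $T$ be the search tree on $B_{j+1}$. Since $(5/4)^j\le|B_j|\le n$, the diameter of $T$ is at most $2+2\log_{5/4}n\le9\log n$.

The search read $3|B_j|$ list entries, a number between $12N/5$ and $3N$. Each edge was read at most twice, so at least $6N/5$ distinct edges were read. All of them have both ends in $T$, and fewer than $N$ belong to $T$. Let $S$ consist of the others. ∎

### Sorting and pairing

The fundamental cycles of these chords are short, but they might all share one tree edge. We avoid this by chaining chords together.

**Lemma 4.** *Let $k,r\ge1$ be integers. Let $T$ be a tree with $N\le k^r$ vertices and diameter $D\ge1$, and let $S$ be a set of $s\ge1$ chords. In time $O(N+rs(D+\log s))$ we can find at least $s/2^r$ cycles in $T\cup S$, each of length at most $2^r(D+1)$, such that no edge lies on more than $2rk$ of them.*

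*Proof.* Root $T$ and name its vertices $0,\dots,N-1$ in preorder, so that the vertices below any tree edge form an interval. Write the names with $r$ digits in base $k$. An *$i$-block* is a maximal set of vertices that agree in their first $i$ digits. Blocks are intervals, there is one $0$-block, and the $r$-blocks are single vertices. Each $(i-1)$-block is a union of at most $k$ $i$-blocks.

We maintain a collection of walks. Initially these are the chords, oriented arbitrarily. For $i=1,\dots,r$, perform the following round.

> 1. Group the walks by the $i$-block of their **first** vertex. To each group of odd size, add a walk of length zero at a vertex of its block.
> 2. Sort each group by **last** vertex. Pair the first walk with the second, the third with the fourth, and so on.
> 3. Replace each pair $P\colon x\to y$ and $P'\colon x'\to y'$ by one walk from $x$ to $x'$: follow $P$, then the tree path from $y$ to $y'$, then $P'$ backwards. Call this tree path a *link* of round $i$.

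In step 3, the vertices $x$ and $x'$ lie in the same $i$-block. Hence, for $0\le i\le r$,
$$\text{after } i \text{ rounds, the two ends of each walk lie in a common } i\text{-block.}\tag{$*$}$$
In particular, all final walks are closed.

*Number.* A round turns a group of $g$ walks into $\lceil g/2\rceil$ walks, so at least $s/2^r$ remain at the end. Each contains a chord, because an added walk is always paired with an old one. Each chord is traversed exactly once in the whole collection.

*Length.* Let $L_i$ be the maximum length after $i$ rounds. Then $L_0=1$ and $L_i+D\le2(L_{i-1}+D)$, so $L_r\le2^r(D+1)$.

*Congestion.* Say that a link with ends $y\le y'$ *crosses* an integer $a$ if $y<a\le y'$. We claim that at most $k$ links of round $i$ cross any given $a$.

Each group contributes at most one such link, because sorting makes its intervals $(y,y']$ disjoint. Moreover, by $(*)$ for $i-1$, the ends of all walks in a group lie in the $(i-1)$-block containing the group's $i$-block. The group can contribute only if this $(i-1)$-block contains $a$. At most $k$ groups qualify, which proves the claim.

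Now let $e$ be a tree edge, and let $[a,b)$ be the interval of vertices below it. A link uses $e$ only if exactly one of its ends lies in $[a,b)$, and then it crosses $a$ or $b$. So at most $2k$ links per round use $e$. Thus $e$ lies on at most $2rk$ final walks.

*From walks to cycles.* In each final walk choose a chord $uv$. The walk traverses this chord only once, so its other edges contain a path from $u$ to $v$. Output the cycle formed by that path and the chord. These cycles are distinct, and they inherit the bounds on length and congestion.

*Time.* Store each walk as its two ends and an unordered linked list of its edges. A round sorts at most $2s$ records and builds at most $s$ links. Each link takes $O(D)$ time, by climbing to the common ancestor of its ends, and lists are concatenated in constant time. The final lists have total size at most $s+rsD$. One graph search in each list finds the required path in linear time. ∎

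### Proof of Theorem 1

If $m\le2n$, declare every edge leftover. So assume $m>2n$. We may also assume $r\le\lceil\log n\rceil$, since the statement for that value implies it for larger $r$. Put $k=\lceil n^{1/r}\rceil\le2n^{1/r}$. All numbers used then have $O(\log n)$ bits.

Output each loop as a cycle and delete it. Then repeat the following until no vertex remains.

> **(a)** If some vertex has degree at most 2, delete it and declare its edges leftover.
>
> **(b)** Otherwise, find $T$ and $S$ by Lemma 3, and then a family $\mathcal C$ of cycles by Lemma 4. Go through $\mathcal C$ once. Whenever all edges of the current cycle are still present, output the cycle and delete its edges.

The output cycles are edge-disjoint and have length at most $2^r(9\log n+1)\le10\cdot2^r\log n$. Every other edge is deleted in step (a), so at most $2n$ edges are left over. If we keep a list of the vertices of degree at most 2, all executions of (a) together take $O(m)$ time.

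Consider one execution of (b), with a tree on $N$ vertices. By Lemmas 3 and 4 it takes time $O(rN\log n)$. Let $X$ be the set of edges it deletes. Every cycle of $\mathcal C$, whether output or skipped, contains an edge of $X$. Every edge lies on at most $2rk$ cycles of $\mathcal C$. Therefore
$$|X|\ \ge\ \frac{|\mathcal C|}{2rk}\ \ge\ \frac{N}{10\,r\,k\,2^r}.$$
So step (b) always deletes an edge, and it spends $O(r^2\,2^r\,k\log n)$ time per deleted edge. Each edge is deleted only once, so the total time is $O(r^2\,2^r\,m\,n^{1/r}\log n)$. ∎

## 3. Comparison with earlier proofs

The proof in [4] recurses on contracted graphs. To lift cycles back, it keeps them vertex-disjoint, and this forces it to control the maximum degree at every level. The proof above never contracts anything, so most of that machinery is unnecessary.

| Ingredient of [4] | Here |
|---|---|
| Reduction to sparse graphs of bounded degree | Read three edges per vertex |
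| Randomized low-diameter decomposition [5] at every level | One breadth-first search per step (b) |
| Splitting trees into balanced subtrees | Digits of the preorder number |
| Recursive contraction and lifting | $r$ rounds of sorting and pairing |
| Euler-tour sparsification to control degrees | Not needed |
| Separate treatment of small components | Not needed |
| Separate $O(m\sqrt n)$ algorithm for the base case | Not needed |

All $r$ rounds use the same tree, which is why the factor $\log n$ enters the cycle length only once.

Compared with [7], we need no cycle cover of the whole graph, and we reach a linear number of leftover edges without calling [4]. The entire argument consists of Lemma 3, Lemma 4 and one double count.
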